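\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\triv}{triv}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[A local-global principle for torsion]{A local-global principle for torsion on abelian varieties of squarefree conductor}
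\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global field such that $m$ divides the number of points on almost every reduction of $A$. Lang asked whether $m$ then divides the order of the rational torsion subgroup of some isogenous variety. Katz showed that it does for elliptic curves, and there are counterexamples in every higher dimension. We prove that the principle holds in all dimensions when the conductor is squarefree. Over $\F_q(t)$ this is so for every $m$ prime to $q$. Over $\Q$ it is so for every $m$ with no prime factor above $17$, and for every $m$ in dimension at most $4$; the remaining cases reduce to Tate's question on simple finite flat group schemes over $\Z$. The principle fails for cubefree conductor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $A$ be an abelian variety of dimension $g$ over a global field $K$. The order of $A(K)_{\tor}$ divides $\#A(\F_\p)$ for almost all primes $\p$, and these point counts depend only on the isogeny class of $A$. Lang asked whether every common factor of the point counts arises in this way: if $m\mid\#A(\F_\p)$ for a set of primes of density $1$, is there a variety $A'$ isogenous to $A$ over $K$ with $m\mid\#A'(K)_{\tor}$?

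Katz \cite{katz} proved that the answer is yes for elliptic curves, and for abelian surfaces when $m$ is prime. He also gave counterexamples in each dimension $g\geq 3$. Serre found one for surfaces with $m=4$, Cullinan--Yelton \cite{cy} found one for the square of every prime, and Cullinan \cite{cullinan} studied the failures in dimension $3$. On the positive side, Alessandr\`i--Coppola \cite{ac} apply the two-dimensional theorem of Katz to obtain a weaker statement for varieties of $\GL_2$-type. Cullinan--Kenney--Voight \cite{ckv} bound the degree of the isogeny in the theorem of Katz. They go on to show that an elliptic curve over $\Q$ satisfying the local condition satisfies the global one with positive probability.

These positive results rest on representations of small dimension. In this paper we show that the dimension is irrelevant once the ramification is controlled: the theorem of Katz extends to abelian varieties whose conductor is squarefree.

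\subsection{Notation}

Isogenies and subgroups are defined over $K$, and $m$ is always a positive integer prime to the characteristic of $K$. Following \cite{ckv}, we say that $A$ \defi{locally has a subgroup of order $m$} when $m\mid\#A(\F_\p)$ for a set of primes of Dirichlet density $1$. We say that $A$ \defi{satisfies the local-global principle for $m$} if this condition implies that there is a subgroup $C\leq A[m]$ with
\[ m\mid\#(A/C)(K)_{\tor}. \]
This is a little more than Lang asked for, since it bounds the isogeny.

The variety $A$ has \defi{squarefree conductor} if its conductor exponent is at most $1$ at every nonarchimedean place. Equivalently, $A$ is semistable and every reduction has toric rank at most $1$. Examples include all semistable elliptic curves, the Jacobian of any curve whose reductions are stable with at most one node, and the Jacobian of the generic member of any Lefschetz pencil on a surface.

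A finite $\Gal_\Q$-module is \defi{flat} if it is the generic fiber of a finite flat commutative group scheme over $\Z$. A simple flat module killed by the prime $\ell$ is \defi{exotic} if it is neither $\Z/\ell$ nor $\mu_\ell$. Tate \cite{tate} asked whether exotic modules exist. We know of no example, and Fontaine \cite{fontaine} and Abrashkin \cite{abrashkin} proved that there are none for $\ell\leq 17$.

\subsection{Results}

Over a rational function field there is no restriction on $g$ or on the size of $m$.

\begin{thm}\label{thm:ff}
Every abelian variety over $\F_q(t)$ with squarefree conductor satisfies the local-global principle for every $m$ prime to $q$.
\end{thm}

Our main result is the corresponding statement over $\Q$.

\begin{thm}\label{thm:main}
Let $A$ be an abelian variety of dimension $g$ over $\Q$ with squarefree conductor. Then $A$ satisfies the local-global principle for $m$, provided that for each prime $\ell\mid m$ at least one of the following holds:
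\begin{enumerate}
\item[(i)] $\ell\leq 17$;
\item[(ii)] $g\leq 4$;
\item[(iii)] $\ell>g+1$ and $\ell^2\nmid m$;
\item[(iv)] no composition factor of $A[\ell]$ is exotic.
\end{enumerate}
\end{thm}

We do not require $m$ to be prime to the conductor. The theorem covers all $m$ when $g\leq 4$ and all squarefree $m$ when $g\leq 17$. It does not cover every case: for $g\geq 5$ and $\ell\geq 19$, outside (iii), we need hypothesis (iv). If exotic modules do not exist, then the theorem holds for all $g$ and $m$.

The hypothesis on the conductor cannot be weakened by one step.

\begin{prop}\label{prop:sharp}
There is a semistable abelian surface over $\Q$ with cubefree conductor that locally has a subgroup of order $8$, but is not isogenous to any $A'$ with $8\mid\#A'(\Q)_{\tor}$.
\end{prop}

The bound on the isogeny gives a higher-dimensional counterpart, at the level of growth exponents, to the comparison of counts in \cite{ckv}. Consider the isomorphism classes of $g$-dimensional abelian varieties over $\Q$ with squarefree conductor and Faltings height at most $\log H$. Let $N_{m?}(H)$ count those that locally have a subgroup of order $m$, and let $N_m(H)$ count those with $m\mid\#A(\Q)_{\tor}$.

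\begin{cor}\label{cor:count}
Suppose that each prime $\ell\mid m$ satisfies \textup{(i)}, \textup{(ii)} or \textup{(iii)}. Then there is a constant $c=c(g,m)$ such that for all $H>0$,
\[ N_m(H)\leq N_{m?}(H)\leq c\,N_m(m^gH). \]
\end{cor}

The mechanism behind these results is group-theoretic. Call an automorphism $t$ of a vector space a \defi{pseudo-reflection} if $\rk(t-1)\leq 1$, and a \defi{transvection} if moreover $t$ is unipotent. The following theorem extends the conclusion of Katz \cite[Theorem 1]{katz} from dimension $2$ to any dimension.

\begin{thm}\label{thm:group}
Let $G\leq\GL_d(\Z_\ell)$ be a closed subgroup, topologically generated by pseudo-reflections together with one further element. Suppose that $\ell^n\mid\det(1-\gamma)$ for all $\gamma\in G$. Then there are $G$-stable lattices $\Lambda'\subseteq\Lambda$ in $\Q_\ell^d$, with $\ell^n\Z_\ell^d\subseteq\Lambda'\subseteq\Z_\ell^d$, such that $\Lambda/\Lambda'$ has trivial $G$-action and order divisible by $\ell^n$.
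\end{thm}

We first reduce the problem modulo $\ell^n$ to a problem about fixed spaces over $\F_\ell$, in dimension $2d$. We then prove a min-max theorem: for a group generated as above, the smallest dimension of the fixed space of an element equals the largest dimension of a trivial subquotient. Over $\Q$, inertia at $\ell$ does not act by pseudo-reflections, and we control it by the theory of finite flat group schemes.

\begin{rmk}
Our min-max theorem is a version for groups of the matroid intersection theorem of Edmonds \cite{edmonds}, in the form given by Lov\'asz \cite{lovasz} for linear spaces spanned by matrices of rank one. The filtration in its proof is a Wong sequence, as used for such spaces by Ivanyos--Karpinski--Qiao--Santha \cite{ikqs}. The stepwise improvement of lattices in \S\ref{sec:lattices} is in the spirit of Hirai \cite{hirai}. The algebraic envelope in \S\ref{sec:envelope} follows an idea of Serre \cite{serre} and Nori \cite{nori}.
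\end{rmk}

\subsection{Organization}

Section \ref{sec:group} contains the group theory and the proofs of Theorems \ref{thm:group} and \ref{thm:ff}. In section \ref{sec:Q} we prove Theorem \ref{thm:main} in cases (i) and (iv), and in section \ref{sec:large} we prove it in cases (ii) and (iii). Section \ref{sec:last} treats Corollary \ref{cor:count} and Proposition \ref{prop:sharp}.

\section{Fixed spaces and stable lattices}\label{sec:group}

In this section, we prove the min-max theorem and use it to construct lattices.

\subsection{Setup}

Let a group $G$ act linearly on a finite-dimensional vector space $M$ over any field. For a $G$-submodule $W\subseteq M$, let $I_GW$ be the span of the vectors $(\gamma-1)w$ with $\gamma\in G$ and $w\in W$, and let $W_G:=W/I_GW$. Write $M^\gamma:=\ker(\gamma-1)$, and define
\[ \fix_G(M):=\min_{\gamma\in G}\dim M^\gamma,\qquad \triv_G(M):=\max_{W\subseteq M}\dim W_G. \]
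Thus $\triv_G(M)$ is the largest dimension of a subquotient with trivial action. For all $W$ and $\gamma$ we have
\begin{equation}\label{eqn:easy}
\dim W_G\leq\dim W/(\gamma-1)W=\dim W^\gamma\leq\dim M^\gamma,
\end{equation}
so $\triv_G(M)\leq\fix_G(M)$. The inequality can be strict, as for the sum of the three nontrivial characters of $(\Z/2)^2$ in odd characteristic.

\begin{lem}\label{lem:largest}
Among the submodules $W$ with $\dim W_G=\triv_G(M)$, there is one that contains all the others.
\end{lem}

\begin{proof}
We have $I_G(W+W')=I_GW+I_GW'$ and $I_G(W\cap W')\subseteq I_GW\cap I_GW'$. Therefore
\[ \dim(W+W')_G+\dim(W\cap W')_G\geq\dim W_G+\dim W'_G, \]
so the submodules attaining the maximum are closed under sums.
\end{proof}

\subsection{A min-max theorem}

Let $\cR\subseteq G$ be a set of elements that act on $M$ as pseudo-reflections, and suppose that $\cR$ is stable under conjugation. Let $N$ be the normal subgroup generated by $\cR$.

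\begin{thm}\label{thm:minmax}
Let $\phi\in G$ and let $H:=\langle N,\phi\rangle$. The following statements hold.
\begin{enumerate}
\item[(a)] There are an element $\gamma\in N\phi$ and an $H$-submodule $W\subseteq M$ such that $\dim W_H=\dim M^\gamma$.
\item[(b)] Suppose that on each $G$-subquotient of $M$ on which $N$ acts trivially, every element of $G$ acts as a power of $\phi$. Then $\triv_G(M)=\fix_G(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\gamma\in N\phi$ with $e:=\dim M^\gamma$ as small as possible. Put $W_{-1}:=0$, and for $i\geq 0$ define
\[ U_i:=\sum_{t\in\cR}(t-1)W_{i-1},\qquad W_i:=\{x\in M:(\gamma-1)x\in U_i\}. \]
Then $U_0=0$ and $W_0=M^\gamma$. Both sequences are increasing. All these spaces are $\gamma$-stable, because $\gamma\cR\gamma^{-1}=\cR$. The argument has three steps.

\emph{Step 1: an augmenting path}. We claim that $U_i\subseteq(\gamma-1)M$ for all $i$. Suppose not, and let $k\geq 1$ be the first index for which this fails.

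For each $t\in\cR$ acting nontrivially, write $tx=x+\lambda_t(x)u_t$, with $u_t\in M$ and $\lambda_t$ a linear form. Say that $t$ has \emph{level} $i\geq1$ if $\lambda_t$ vanishes on $W_{i-2}$ but not on $W_{i-1}$. Then $U_i$ is spanned by the $u_t$ with $t$ of level at most $i$. For $t$ of level less than $k$, choose $x_t$ with $(\gamma-1)x_t=u_t$. For $1\leq i<k$, the space $W_i$ is spanned by $W_{i-1}$ and the $x_t$ of level $i$. By $\gamma$-stability, it is also spanned by $W_{i-1}$ and the corresponding $\gamma x_t$.

Choose $t_k$ of level $k$ with $u_{t_k}\notin(\gamma-1)M$. By descending induction, choose $t_i$ of level $i$ for $k>i\geq 1$ so that
\begin{equation}\label{eqn:path}
\lambda_{i+1}(\gamma x_i)\neq 0,
\end{equation}
where we abbreviate the subscript $t_i$ to $i$. Let $\gamma':=t_1t_2\cdots t_k\gamma\in N\phi$. For any $x\in M$,
\[ \gamma'x=\gamma x+\sum_{i=1}^ka_iu_i,\qquad\text{where}\quad a_i=\lambda_i\Bigl(\gamma x+\sum_{j>i}a_ju_j\Bigr). \]

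Suppose that $\gamma'x=x$, so that $(\gamma-1)x=-\sum_ia_iu_i$. The vectors $u_1,\dots,u_{k-1}$ lie in $(\gamma-1)M$ and $u_k$ does not. Hence $a_k=0$ and
\[ x=x_0-\sum_{1\leq i<k}a_ix_i\qquad\text{for some } x_0\in W_0. \]
Assume that $a_k=\dots=a_{i+1}=0$ for some $i\geq 1$. The form $\lambda_{i+1}$ vanishes on $W_{i-1}$, which contains $\gamma x_0,\dots,\gamma x_{i-1}$. Therefore
\[ 0=a_{i+1}=\lambda_{i+1}(\gamma x)=-a_i\lambda_{i+1}(\gamma x_i), \]
and $a_i=0$ by \eqref{eqn:path}. So all the $a_i$ vanish, $x=x_0\in W_0$, and $\lambda_1(x)=a_1=0$. Since $\lambda_1$ is nonzero on $W_0$, we get $\dim M^{\gamma'}<e$. This contradiction proves the claim.

\emph{Step 2: the submodule}. Let $W:=\bigcup_iW_i$ and $U:=\bigcup_iU_i$. By Step 1,
\[ \sum_{t\in\cR}(t-1)W=U=(\gamma-1)W\subseteq W. \]
As $H$ is generated by $\cR$ and $\gamma$, the space $W$ is $H$-stable and $I_HW=(\gamma-1)W$. Since $W\supseteq M^\gamma$, we get $\dim W_H=e$. This proves (a).

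No proper $H$-submodule $W'\subsetneq W$ has $\dim W'_H\geq e$. Indeed, by \eqref{eqn:easy} such a submodule would contain $W_0$ and satisfy $I_HW'=(\gamma-1)W'$. Then $W_{i-1}\subseteq W'$ implies $U_i\subseteq(\gamma-1)W'$ and so $W_i\subseteq W'$. By induction $W'=W$.

\emph{Step 3: stability under $G$}. We first show that every simple quotient of the $N$-module $W$ is trivial. Let $W'$ be the intersection of the kernels of all $N$-maps from $W$ onto nontrivial simple $N$-modules. It is $H$-stable, since $N$ is normal. The quotient $W/W'$ is a semisimple $N$-module with no trivial factor, so $W=W'+I_NW$. Hence $W'_H\to W_H$ is surjective, and $W'=W$ by Step 2.

By normality of $N$, each translate $\sigma W$ with $\sigma\in G$ also has only trivial simple $N$-quotients. The same is therefore true of the $G$-module $\widetilde W:=\sum_\sigma\sigma W$.

Now assume the hypothesis in (b). The image of $W$ in $\widetilde W/I_N\widetilde W$ is $\phi$-stable, hence $G$-stable, and so $\widetilde W=W+I_N\widetilde W$. Thus the $N$-module $\widetilde W/W$ has no trivial simple quotient. It has no nontrivial one either, so it is zero, and $W$ is $G$-stable. Applying the hypothesis to $W/I_NW$ gives $W_G=W_H$. We conclude that $\triv_G(M)\geq e\geq\fix_G(M)$.
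\end{proof}

\subsection{Improving a pair of lattices}\label{sec:lattices}

Let $V$ be a $\Q_\ell$-vector space of dimension $d$ on which $G$ acts, preserving a lattice $T$. By a \defi{pair} we mean lattices $\Lambda'\subseteq\Lambda$ in $V$ such that $(\gamma-1)\Lambda\subseteq\Lambda'$ for all $\gamma\in G$. Both lattices are then $G$-stable. To a pair we attach
\begin{equation}\label{eqn:LM}
L:=\{(x,y)\in\Lambda\oplus\Lambda:x-y\in\Lambda'\},\qquad M:=L/\ell L,
\end{equation}
with $G$ acting on the first coordinate only. Thus $L$ is a stable lattice in the sum of $V$ and a trivial representation of dimension $d$. By the Brauer--Nesbitt theorem, the composition factors of $M$ are those of $T/\ell T$ together with $d$ trivial ones.

\begin{prop}\label{prop:lattice}
Suppose that for the module $M$ attached to every pair,
\begin{equation}\label{eqn:crit}
\fix_G(M)>d\quad\text{implies}\quad\triv_G(M)>d.
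\end{equation}
If $\ell^n\mid\det(1-\gamma)$ for all $\gamma\in G$, then there is a pair with $\ell^nT\subseteq\Lambda'\subseteq T$ and $\ell^n\mid[\Lambda:\Lambda']$.
\end{prop}

\begin{proof}
Let $\Lambda'\subseteq\Lambda$ be a pair of index less than $\ell^n$. We construct a pair $\Lambda_1'\subseteq\Lambda_1$ of larger index with $\ell\Lambda'\subseteq\Lambda_1'\subseteq\Lambda'$. Starting from $T\subseteq T$, at most $n$ such steps give the result.

The submodule $\Lambda'\oplus0$ of $L$ gives a submodule $Y=\Lambda'/\ell\Lambda'$ of $M$. The submodule $0\oplus\Lambda'$ gives a trivial submodule $M_1$ of dimension $d$, with $M/M_1=\Lambda/\ell\Lambda$. The endomorphism $\gamma-1$ of $M$ is the composite
\[ M\longrightarrow\Lambda/\ell\Lambda\xrightarrow{\ \gamma-1\ }\Lambda'/\ell\Lambda'=Y\subseteq M. \]
If the middle map were bijective, then $(\gamma-1)\Lambda=\Lambda'$ by Nakayama's lemma, contrary to $\ell^n\mid\det(1-\gamma)$. Hence $\dim M^\gamma>d$ for every $\gamma$.

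By \eqref{eqn:crit} there is a submodule $W$ with $\dim W_G>d$. Adding $M_1$ to $W$ does not change $I_GW$, so we may suppose that $W\supseteq M_1$. Let $\Lambda_1\subseteq\Lambda$ be the preimage of $W/M_1$, and let $\Lambda_1'\subseteq\Lambda'$ be the preimage of $I_GW\subseteq Y$. Then $\Lambda_1'=I_G\Lambda_1+\ell\Lambda'\subseteq\Lambda_1$, so we have a pair. Since $[\Lambda:\Lambda_1]=\ell^{2d-\dim W}$ and $[\Lambda':\Lambda_1']=\ell^{d-\dim I_GW}$, its index is
\[ [\Lambda_1:\Lambda_1']=\ell^{\dim W_G-d}\,[\Lambda:\Lambda']>[\Lambda:\Lambda']. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:group}}]
Let $\cR$ be the set of all pseudo-reflections in $G$, and let $\phi$ be the further generator. On each module \eqref{eqn:LM}, the elements of $\cR$ act as pseudo-reflections, and together with $\phi$ they generate the finite image of $G$. So Theorem \ref{thm:minmax}(b) gives \eqref{eqn:crit}, and Proposition \ref{prop:lattice} applies.
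\end{proof}

\begin{rmk}
For $d=2$ no hypothesis on $G$ is needed. Here $\dim M=4$, so $\fix_G(M)>2$ says that every element of $G$ is a pseudo-reflection on $M$, and we may take $\cR=G$. This recovers the theorem of Katz for elliptic curves.
\end{rmk}

\subsection{From lattices to isogenies}\label{sec:dictionary}

Let $A$ be an abelian variety over a global field $K$, and let $\ell$ be a prime different from the characteristic. Let $T:=T_\ell A$ and $V:=T\otimes\Q_\ell$, and let $\rho$ be the action of $\Gal_K$ on $V$. For a good prime $\p\nmid\ell$ we have $\#A(\F_\p)=\det(1-\rho(\Frob_\p))$. By the Chebotarev density theorem, $A$ locally has a subgroup of order $\ell^n$ if and only if $\ell^n\mid\det(1-\rho(\gamma))$ for all $\gamma\in\Gal_K$.

Given a pair as in the conclusion of Proposition \ref{prop:lattice}, put
\[ C:=\ell^{-n}\Lambda'/T\leq A[\ell^n]. \]
Then $(A/C)[\ell^\infty]=V/\ell^{-n}\Lambda'$ contains the group $\ell^{-n}\Lambda/\ell^{-n}\Lambda'$. This group consists of rational points and has order divisible by $\ell^n$. So the conclusion of Proposition \ref{prop:lattice} gives the local-global principle for $\ell^n$.

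An isogeny of degree prime to $\ell$ is an isomorphism on $\ell$-power torsion. Adding the subgroups $C$ for the various $\ell$, we see that the principle for $m$ follows from the principle for each prime power exactly dividing $m$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:ff}}]
Let $\ell\nmid q$. Since the conductor is squarefree, each inertia group fixes a subspace of $V$ of codimension at most $1$, so it acts by pseudo-reflections. Every unramified extension of $\F_q(t)$ is a constant field extension. Hence $\Gal_K$ is topologically generated by the inertia groups and one lift of the Frobenius of $\F_q$. Now apply Theorem \ref{thm:group} to $\rho(\Gal_K)$.
\end{proof}

\section{Abelian varieties over \texorpdfstring{$\Q$}{Q}}\label{sec:Q}

In this section, we show that the subquotients appearing in Theorem \ref{thm:minmax}(b) come from group schemes over $\Z$. Here and in section \ref{sec:large}, $A$ is an abelian variety over $\Q$ of dimension $g\geq1$ with squarefree conductor, and $d=2g$.

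Let $V'$ be the sum of $V=V_\ell A$ and a trivial representation, possibly zero. Let $L\subset V'$ be a stable lattice and let $M:=L/\ell L$. This includes both $A[\ell]$ and the modules \eqref{eqn:LM}. Let $\cR$ be the set of elements of $\Gal_\Q$ that act on $M$ as transvections, and let $N$ be the subgroup they generate.

\subsection{Flat subquotients}

We use two standard facts. First, the generic fibers of finite flat group schemes over a discrete valuation ring are closed under subquotients, by scheme-theoretic closure. Second, a finite $\Gal_\Q$-module of $\ell$-power order is flat if it is unramified away from $\ell$ and extends to a finite flat group scheme over $\Z_\ell$.

\begin{prop}\label{prop:flat}
Every subquotient $S$ of $M$ on which $N$ acts trivially is flat.
\end{prop}

\begin{proof}
For $p\neq\ell$, inertia at $p$ acts on $V$ by transvections \cite[Expos\'e IX]{sga7}. So it lies in $\cR$, and $S$ is unramified at $p$. If $A$ has good reduction at $\ell$, then $V'$ comes from an $\ell$-divisible group over $\Z_\ell$, and we are done.

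Suppose then that $A$ has toric rank $1$ at $\ell$. Let $K_0$ be a finite unramified extension of $\Q_\ell$ that splits the torus, with ring of integers $O$. It suffices to extend $S$ over $O$, because $S$ then embeds in the generic fiber of the Weil restriction to $\Z_\ell$.

By Raynaud's uniformization \cite[\S 4]{raynaud94}, the Tate module of $A$ over $K_0$ is that of a $1$-motive $[\Z\to J]$, $1\mapsto y$. Here $J$ is an extension of an abelian scheme over $O$ by $\mathbf{G}_m$, and $y\in J(K_0)$. Write $y=y_0\cdot\ell^c$ with $y_0\in J(O)$ and $\ell^c\in\mathbf{G}_m(K_0)$. Choosing compatible $\ell$-power roots of both factors gives
\[ \rho(\sigma)=\rho_0(\sigma)+\kappa(\sigma)\nu\qquad\text{on $V'$, for all }\sigma\in\Gal_{K_0}. \]
In this formula:
\begin{itemize}
\item $\rho_0$ is the representation attached to the $1$-motive defined by $y_0$, plus the trivial summand, so it comes from an $\ell$-divisible group over $O$;
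\item $\kappa\colon\Gal_{K_0}\to\Z_\ell$ is the Kummer cocycle of $\ell$;
\item $\nu$ kills $V_\ell J$ and the trivial summand, and has image in $V_\ell\mathbf{G}_m$.
\end{itemize}
We have $\nu^2=0$ and $\nu\rho_0(\sigma)=\nu$, and $\rho_0(\sigma)\nu$ is a unit multiple of $\nu$. So the $\Z_\ell$-span $B$ of $\nu$ and $\rho_0(\Gal_{K_0})$ is a subring of $\End(V')$, finite over $\Z_\ell$.

Let $\Gal_{K_0}$ act on $B$ by left multiplication through $\rho_0$. Then $B$ is a stable submodule of a sum of copies of $\rho_0$, so $B/\ell B$ extends to a finite flat group scheme over $O$ killed by $\ell$. By Fontaine \cite[Th\'eor\`eme A]{fontaine}, the ramification groups $\Gal_{K_0}^u$, in the usual upper numbering, act trivially on such a module for $u>1/(\ell-1)$. On the other hand, $K_0(\mu_\ell,\ell^{1/\ell})$ has its wild break at $u=\ell/(\ell-1)$. So there is an element $\sigma_0\in\Gal_{K_0}$ with
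\[ \rho_0(\sigma_0)\in1+\ell B\qquad\text{and}\qquad\kappa(\sigma_0)\in\Z_\ell^\times. \]

Let $B'\subseteq B$ be the span of $\rho(\Gal_{K_0})$. Since $\rho(\sigma_0)-1\in\kappa(\sigma_0)\nu+\ell B$, the module $B'+\ell B$ contains $\nu$, and hence contains every $\rho_0(\sigma)$. By Nakayama's lemma, $B'=B$. In particular $L$, $M$ and $S$ are $B$-modules.

Now $\sigma_0$ acts on $M$ as the transvection $1+\kappa(\sigma_0)\nu$, so $\sigma_0\in\cR$ and $\nu$ kills $S$. Thus $\Gal_{K_0}$ acts on $S$ through $\rho_0$. So $S$ is a subquotient of a stable lattice in $\rho_0$, and it extends over $O$.
\end{proof}

\subsection{The case without exotic factors}

The next lemma is well known.

\begin{lem}\label{lem:cyclic}
Let $S$ be a flat module killed by $\ell$ with no exotic composition factor. Then $\Gal_\Q$ acts on $S$ through the cyclic group $\Gal(\Q(\mu_{2\ell})\,|\,\Q)$.
\end{lem}

\begin{proof}
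Let $\mathcal S$ be a model of $S$ over $\Z$. By Oort--Tate \cite{ot}, it has a filtration with quotients $\Z/\ell$ and $\mu_\ell$. Every extension of $\mu_\ell$ by $\Z/\ell$ over $\Z$ splits, by Mazur \cite[Chapter I, Proposition 2.1]{mazur}. So we may reorder the filtration to put the copies of $\mu_\ell$ at the bottom. Since $\Q$ has no nontrivial unramified extension, we obtain an exact sequence
\[ 0\to\mu_\ell^a\to\mathcal S\to(\Z/\ell)^b\to0. \]
Each fiber is a $\mu_\ell^a$-torsor over $\Z$, and $H^1_{\mathrm{fppf}}(\Z,\mu_\ell)=\Z^\times/\Z^{\times\ell}$. Hence all points of $\mathcal S$ are defined over $\Q(\mu_{2\ell})$.
\end{proof}

\begin{prop}\label{prop:noexotic}
If $A[\ell]$ has no exotic composition factor, then $A$ satisfies the local-global principle for every power of $\ell$. In particular, this holds for $\ell\leq17$.
\end{prop}

\begin{proof}
Let $\phi\in\Gal_\Q$ lift a generator of $\Gal(\Q(\mu_{2\ell})\,|\,\Q)$, and let $M$ be attached to a pair. Then $M$ has no exotic factor. By Proposition \ref{prop:flat} and Lemma \ref{lem:cyclic}, the hypothesis of Theorem \ref{thm:minmax}(b) holds. So \eqref{eqn:crit} holds, and we conclude by Proposition \ref{prop:lattice} and \S\ref{sec:dictionary}. The last statement follows from the theorem of Fontaine \cite{fontaine} and Abrashkin \cite{abrashkin} quoted in the introduction.
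\end{proof}

\section{Large primes}\label{sec:large}

In this section, we allow exotic factors, and suppose instead that $\ell>g+1$. In particular, $\ell$ is odd. We replace the finite Galois image by a connected algebraic group, which tame inertia at $\ell$ equips with a useful grading.

\subsection{An algebraic envelope}\label{sec:envelope}

Keep the notation $M$ and $\cR$ of section \ref{sec:Q}. Let $\Gamma\leq\GL(M)$ be the image of $\Gal_\Q$. Let $k$ be an algebraic closure of $\F_\ell$, and write $M_k:=M\otimes k$.

In the image of an inertia group at $\ell$, choose a complement $D$ to the wild inertia subgroup. For a suitable $f$, the fundamental character of level $f$ presents $D$ as a quotient of $\F_{\ell^f}^\times$. Since $A$ is semistable, a theorem of Raynaud \cite[Corollaire 3.4.4]{raynaud74} shows that each character of $D$ occurring in $M_k$ has the form
\[ x\mapsto\prod_{j=0}^{f-1}x^{\epsilon_j\ell^j},\qquad\epsilon_j\in\{0,1\}. \]
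The digits $\epsilon_j$ are unique because $\ell$ is odd. Let $e_j\in k[D]$ be the projection of $M_k$ onto the sum of the eigenspaces with $\epsilon_j=1$. Cartier duality replaces each $\epsilon_j$ by $1-\epsilon_j$, and it preserves the multiset of composition factors of $A[\ell]$. Hence $\rk e_j=g$.

Let $\cG\leq\GL(M_k)$ be the group generated by the one-parameter subgroups
\begin{align*}
s&\mapsto1+(s-1)\gamma e_j\gamma^{-1}&&(s\in k^\times),&&\text{for $\gamma\in\Gamma$ and $0\leq j<f$,}\\
s&\mapsto1+s(t-1)&&(s\in k),&&\text{for $t\in\cR$.}
\end{align*}
It is a connected algebraic group that contains $D$ and the image of $\cR$. It is normalized by $\Gamma$. It is also normalized by the Frobenius of $M_k$ over $\F_\ell$, which permutes the $e_j$. Every $\Gamma$-stable subspace of $M_k$ is $\cG$-stable.

\begin{lem}\label{lem:envelope}
The following statements hold.
\begin{enumerate}
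\item[(a)] Let $S$ be either $M$ or a direct summand of its semisimplification. Then $\fix_\Gamma(S)\leq\fix_\cG(S_k)$.
\item[(b)] There is a cocharacter $z$ of $\cG$ such that, for each composition factor $S$ of $M$, the weights of $z$ on $S_k$ are all positive if $D$ acts nontrivially on $S$, and all zero otherwise.
\item[(c)] A flat subquotient of $M$ on which $D$ acts trivially is a trivial $\Gal_\Q$-module.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), put $\tau(s_0,\dots,s_{f-1}):=\prod_j\bigl(1+(s_j-1)e_j\bigr)$. Any $x\in\cG$ is a value of a word $w$ in matrices $\gamma\tau(s_0,\dots,s_{f-1})\gamma^{-1}$ and $1+s(t-1)$, with separate variables in each factor. If $x-1$ has rank $r$ on $S_k$, then some $r\times r$ minor $P$ of $w-1$ is a nonzero polynomial. In each variable, $w$ is affine with leading coefficient of rank at most $g$. So $P$ has degree at most $g\leq\ell-2$ in each variable.

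Restrict each block $(s_j)_j$ to the points $(\xi^{\ell^j})_j$ with $\xi\in\F_{\ell^f}^\times$, and restrict each variable $s$ to $\F_\ell$. The monomials $\prod_js_j^{n_j}$ with $0\leq n_j\leq\ell-2$ become distinct characters of $\F_{\ell^f}^\times$. So the monomials of $P$ remain linearly independent, and $P$ is nonzero at one of these points. At such a point $w$ lies in $\Gamma$. This proves (a).

For (b), let $\overline{\cG}$ be the image of $\cG$ acting on the sum of the spaces $S_k$, as $S$ runs over the composition factors of $M$. This sum is semisimple under $\Gamma\cG$, hence under the normal subgroup $\cG$ by Clifford's theorem. So $\overline{\cG}$ is reductive.

Add up the images, in the abelianization of $\overline{\cG}$, of the cocharacters attached to all pairs $(\gamma,j)$. A positive multiple of this sum is the image of a central cocharacter of $\overline{\cG}$. A further positive multiple of that central cocharacter lifts to a cocharacter $z$ of $\cG$. On an irreducible $\cG$-submodule $S'\subseteq S_k$, the cocharacter $z$ acts by scalars. Taking determinants, its weight is a positive multiple of
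\[ \sum_{\gamma,j}\rk(\gamma e_j\gamma^{-1}\mid S'). \]
This number is zero if $D$ acts trivially on $S$. Conversely, if it is zero, then the normal closure of $D$ in $\Gamma$ fixes $S'$, and so it acts trivially on the simple module $S$.

For (c), all composition factors under inertia at $\ell$ are trivial. Since $\ell$ is odd, finite flat models over an absolutely unramified base are unique \cite[Th\'eor\`eme 3.3.3]{raynaud74}, so the model is \'etale at $\ell$. The module is then unramified everywhere, hence trivial.
\end{proof}

\subsection{Prime divisors}

\begin{prop}\label{prop:prime}
Let $\ell>g+1$, and suppose that $A$ locally has a subgroup of order $\ell$. Then $A[\ell]$ has a trivial composition factor. In particular, $A$ satisfies the local-global principle for $\ell$.
\end{prop}

\begin{proof}
Take $M=A[\ell]$, and suppose that it has no trivial factor. Let $M_0$ be the direct sum of those composition factors on which $N$ acts trivially. They are flat by Proposition \ref{prop:flat}, so $D$ acts nontrivially on each of them by Lemma \ref{lem:envelope}(c). By Lemma \ref{lem:envelope}(b), a general value of $z$ has no nonzero fixed vector in $(M_0)_k$. By Lemma \ref{lem:envelope}(a), some $\phi\in\Gal_\Q$ has no nonzero fixed vector in $M_0$.

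Let $H:=\langle N,\phi\rangle$. Every element of $\Gal_\Q$ has a nonzero fixed vector in $M$, so by Theorem \ref{thm:minmax}(a) the $H$-module $M$ has a trivial composition factor. That factor occurs inside some $\Gal_\Q$-composition factor $S$. By Clifford's theorem $S$ is semisimple under $N$, so $S^N\neq0$ and hence $S^N=S$. Thus $S$ occurs in $M_0$, although $\phi$ has eigenvalue $1$ on $S$. This is a contradiction.

Finally, if $C\leq C'\leq A[\ell]$ and $C'/C\simeq\Z/\ell$, then $A/C$ has a rational point of order $\ell$.
\end{proof}

\subsection{Dimension at most four}

\begin{prop}\label{prop:multtwo}
Let $\ell>g+1$. Suppose that $A[\ell]$ has at most two trivial composition factors, and that $D$ acts nontrivially on all the others. Then $A$ satisfies the local-global principle for every power of $\ell$.
\end{prop}

\begin{proof}
Let $M$ be attached to a pair, and suppose that $\fix_\Gamma(M)>d$. By Proposition \ref{prop:lattice}, it suffices to show that $\triv_\Gamma(M)>d$.

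The weights of $z$ on $M_k$ are nonnegative, and the space $M^0$ of weight zero has dimension at most $d+2$. Let $Z$ be the centralizer of $z$ in $\cG$; it preserves each weight space. For $h\in Z$ and general $s$, the element $hz(s)$ has no nonzero fixed vector in the spaces of positive weight. Therefore
\[ \dim(M^0)^h\geq\fix_\cG(M_k)\geq\fix_\Gamma(M)>d. \]
In particular, every element of $Z$ acts on $M^0$ as a pseudo-reflection. Theorem \ref{thm:minmax}(b), applied with all of $Z$ as the set of pseudo-reflections, gives a $Z$-submodule $W^0\subseteq M^0$ with $\dim W^0_Z>d$.

Let $W$ be the $\cG$-submodule generated by $W^0$. Then $I_\cG W$ is spanned by the vectors $(x-1)w$ with $x\in\cG$ and $w\in W^0$, and $W=W^0+I_\cG W$. Let $\pi\colon M_k\to M^0$ be the projection along the other weight spaces.

Since $\cG$ is connected, the products $x=u_+hu_-$ are dense in $\cG$, where $h\in Z$, the map $u_+-1$ strictly raises weights, and $u_--1$ strictly lowers them \cite[Proposition 2.1.8]{cgp}. There are no negative weights, so $u_-$ fixes $M^0$. Hence, for $w\in W^0$,
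\[ \pi((x-1)w)=(h-1)w\in I_ZW^0. \]
By density, $\pi(I_\cG W)\subseteq I_ZW^0$. So $\pi$ induces a surjection $W_\cG\to W^0_Z$, and $\triv_\cG(M_k)>d$.

Now let $\widetilde W$ be the largest $\cG$-submodule attaining $\triv_\cG(M_k)$, as in Lemma \ref{lem:largest}. Since $\Gamma$ and Frobenius normalize $\cG$, they preserve both $\widetilde W$ and $I_\cG\widetilde W$. Hence $\widetilde W_\cG=S_k$ for a $\Gamma$-subquotient $S$ of $M$ with $\dim S>d$. Both $\cR$ and $D$ act trivially on $S$. By Proposition \ref{prop:flat} and Lemma \ref{lem:envelope}(c), the module $S$ is trivial.
\end{proof}

\begin{lem}\label{lem:four}
Let $\ell\geq19$ and $g\leq4$. If $A[\ell]$ has both a trivial and an exotic composition factor, then the hypotheses of Proposition \textup{\ref{prop:multtwo}} hold.
\end{lem}

\begin{proof}
The determinant of any factor $S$ of $A[\ell]$ is unramified away from $\ell$, since $A$ is semistable. So it is a power $\omega^i$ of the mod $\ell$ cyclotomic character. Restricting to $D$, we may take $i=\rk(e_j\mid S_k)$, which is therefore independent of $j$. In particular, the only possible factors of dimension $1$ are $\Z/\ell$ and $\mu_\ell$.

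No factor $S$ of dimension $2$ is exotic. If $i=0$ or $i=2$, then $S$ or its Cartier dual would be trivial by Lemma \ref{lem:envelope}(c). If $i=1$, then $S$ would be an odd irreducible representation of Serre weight $2$ and level $1$, and there is none by Khare--Wintenberger \cite{kw}. A factor isomorphic to its Cartier dual has even dimension $2i$, and the other factors come in dual pairs. So the exotic factors of $A[\ell]$ have total dimension at least $4$.

The factors $\Z/\ell$ and $\mu_\ell$ have the same multiplicity $a\geq1$, and $2a+4\leq8$ gives $a\leq2$. Suppose that $D$ acts trivially on a nontrivial factor $S$. Then $\dim S\geq2$, and $S$ is not isomorphic to its Cartier dual. Neither $S$ nor its dual is flat, by Lemma \ref{lem:envelope}(c). This forces $2g\geq2+4+4$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
By \S\ref{sec:dictionary} we may suppose that $m$ is a power of $\ell$. Cases (i) and (iv) are Proposition \ref{prop:noexotic}, and case (iii) is Proposition \ref{prop:prime}.

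In case (ii), we may therefore suppose that $\ell\geq19$ and that $A[\ell]$ has an exotic factor. If $A$ locally has a subgroup of order $\ell$, then $A[\ell]$ has a trivial factor by Proposition \ref{prop:prime}. Lemma \ref{lem:four} and Proposition \ref{prop:multtwo} finish the proof.
\end{proof}

\section{Counting, and a counterexample}\label{sec:last}

In this section, we prove the two remaining statements from the introduction.

\subsection{Counting by height}

\begin{proof}[Proof of Corollary \textup{\ref{cor:count}}]
The counts are finite by Faltings \cite{faltings} and Zarhin \cite{zarhin}, and the first inequality is clear. For each $A$ counted by $N_{m?}(H)$, choose $A'=A/C$ as provided by Theorem \ref{thm:main}. It has the same conductor as $A$. The Faltings heights differ by at most $\frac12\log\#C\leq g\log m$ \cite{faltings}, so $A'$ is counted by $N_m(m^gH)$.

Moreover, $A$ is the quotient of $A'$ by the subgroup $A[m]/C$ of $A'[m]$. So each $A'$ arises at most $c$ times, where $c$ is the number of subgroups of $(\Z/m)^{2g}$.
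\end{proof}

\subsection{Cubefree conductor}

Like the counterexamples of Katz, our example uses the fact that one of $a$, $b$ and $ab$ is a square modulo any given prime.

\begin{proof}[Proof of Proposition \textup{\ref{prop:sharp}}]
For a nonzero integer $b$, consider
\[ E_b\colon y^2+xy=x^3+bx. \]
Its discriminant $b^2(1-64b)$ is prime to $c_4=1-48b$, so $E_b$ is semistable. Away from $2$ it has the model $Y^2=X(X^2+X+16b)$, which is $2$-isogenous to $Y^2=X(X^2-2X+1-64b)$.

Let $p$ be an odd prime of good reduction. Then $\#E_b(\F_p)$ is even. If $1-64b$ or $b$ is a square modulo $p$, then one of the two isogenous curves has full $2$-torsion over $\F_p$, and so $4\mid\#E_b(\F_p)$. If neither is a square, then $(0,0)$ is the only point of order $2$, and it is not divisible by $2$ because $16b$ is not a square. In that case $\#E_b(\F_p)\equiv2\pmod4$.

Let $A:=E_{-1}\times E_{-65}$. Its conductor is
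\[ 65\cdot(65\cdot4161)=3\cdot5^2\cdot13^2\cdot19\cdot73. \]
For $b=-1$ the two relevant numbers are $-1$ and $65$, and for $b=-65$ they are $-65$ and $4161$. One of $-1$, $65$ and $-65$ is a square modulo $p$, so $8\mid\#A(\F_p)$ for every odd good prime $p$.

On the other hand, for each of the two curves there is an odd good prime modulo which both of its numbers are nonsquares. So no curve isogenous to either has rational torsion of order divisible by $4$. Any $A'$ isogenous to $A$ is an extension of a curve isogenous to $E_{-65}$ by a curve isogenous to $E_{-1}$. Hence $8\nmid\#A'(\Q)_{\tor}$.
\end{proof}

\end{document}
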